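\documentclass{amsart}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,esint}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Hd}{\mathbb{H}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Qr}{\mathcal{Q}}
\newcommand{\Ir}{\mathcal{I}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Ss}{\mathsf{S}}
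\newcommand{\g}{\mathfrak{g}}
\newcommand{\VR}{\mathrm{V_R}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\title[Renormalized area and holomorphic motions]{Superharmonicity of the renormalized area under holomorphic motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the renormalized area of the area-minimizing surfaces of $\Hd^3$ spanning a Weil--Petersson curve satisfies the super-mean value inequality along every holomorphic motion of the curve. We also show that the negative of this area is continuous and plurisubharmonic on the whole Weil--Petersson Teichm\"uller space, as the renormalized volume is. No assumption is made on the topology, the curvature or the uniqueness of the minimizers. As consequences, we obtain a three-curves theorem for the renormalized area, its monotonicity along equipotentials, and a maximum principle for holographic mutual information. The main step is a Hermitian inequality valid on every complete stable minimal surface in $\Hd^3$.
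\end{abstract}

\maketitle

\section{Introduction}

One can attach a M\"obius invariant energy to a curve $\Gamma\subset\Chat=\partial_\infty\Hd^3$ by filling it with an object of infinite size in hyperbolic space and removing the divergence. For a minimal surface $Y$ spanning $\Gamma$, this gives the renormalized area of Graham--Witten \cite{GW}. When $Y$ is area-minimizing, it is the universal part of the holographic entanglement entropy of the region enclosed by $\Gamma$ \cite{RT}. Alexakis--Mazzeo \cite{AM} expressed it through the Euler characteristic and the shape operator $B$:
\begin{equation}\label{eq:AM}
\Ar(Y)=-2\pi\chi(Y)-\frac12\int_Y|B|^2\,\dd\vol_Y .
\end{equation}
Bishop \cite{Bishop} proved that the Jordan curves spanning a minimal surface of finite topology and finite renormalized area are exactly the Weil--Petersson (WP) curves. We take \eqref{eq:AM} as the definition of $\Ar(Y)$.

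A second construction, based on the work of Krasnov--Schlenker \cite{KS}, uses the region between the two Epstein surfaces of $\Gamma$ and leads to the renormalized volume $\VR(\Gamma)$. Bridgeman--Bromberg--Vargas Pallete--Wang \cite{BBVPW} identified $4\VR$ with the universal Liouville action for $C^{5,\alpha}$ curves, and Martino \cite{Martino} extended the identity to all WP curves. Much of the interest of $\VR$ comes from complex geometry: by Takhtajan--Teo \cite{TT}, the Liouville action is a K\"ahler potential on the Weil--Petersson Teichm\"uller space $T_0(1)$.

Martino also proved that $\Ar(Y)\geq-2\pi-\frac43\VR(\Gamma)$. This compares the sizes of the two energies, and it is natural to ask whether the area also shares the complex-analytic behavior of the volume. There is some evidence for this. The second variation of $\Ar$ at the circle is a multiple of the Weil--Petersson norm \cite{Mezei}. For closed surfaces, the area of the minimal surface is, up to sign, a K\"ahler potential for Donaldson's hyperk\"ahler metric on the space of almost-Fuchsian manifolds \cite{Donaldson,Hodge,Trautwein}; see \cite{EMRST} for a recent extension of that structure. In both settings the minimal surface is unique and has small principal curvatures. A general curve spans several minimal surfaces, and the minimizer may jump and change its topology when the curve moves.

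We show that the correct sign survives all of this. Let $\Gamma$ be a \emph{WP multicurve}, that is, a finite union of disjoint WP curves. All area-minimizing surfaces spanning $\Gamma$ have the same renormalized area (Lemma \ref{lm:comparison}), and we denote it by $\Ar(\Gamma)$. Recall that a \emph{holomorphic motion} of a set $\Gamma_0\subset\Chat$ is a family of injections $h_t\colon\Gamma_0\to\Chat$, $t\in\D$, with $h_0=\Id$ and such that $t\mapsto h_t(z)$ is holomorphic for each $z$. Our main result is the following.

\begin{theorem}\label{th:motion}
Let $\Gamma_t=h_t(\Gamma_0)$ be a holomorphic motion of a Jordan curve, and assume that each $\Gamma_t$ is a WP curve. Then, whenever $|t_0|+\eps<1$,
\begin{equation*}
\Ar(\Gamma_{t_0})\geq\frac1{2\pi}\int_0^{2\pi}\Ar(\Gamma_{t_0+\eps e^{\ii\theta}})\,\dd\theta .
\end{equation*}
\end{theorem}

No regularity is required of the maps $h_t$. In Theorem \ref{th:domains} we remove the WP assumption as well, after extending $\Ar$ to simply connected domains. The proof rests on the next two results. In the first one, $T_0(1)$ is viewed as an open subset of a complex Hilbert space through the Bers embedding.

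\begin{theorem}\label{th:psh}
The function $-\Ar$ is continuous and plurisubharmonic on $T_0(1)$. Moreover, for each $q\in T_0(1)$ there is a complex subspace $N_q$ of dimension at most one such that
\begin{equation}\label{eq:strict}
\limsup_{\eps\to0}\frac1{\eps^2}\left(\frac1{2\pi}\int_0^{2\pi}\Ar(q+\eps e^{\ii\theta}\dot q)\,\dd\theta-\Ar(q)\right)<0\qquad\text{for all }\dot q\notin N_q .
\end{equation}
If some minimizer for $q$ is strictly stable, one can take $N_q=\{0\}$.
\end{theorem}

\begin{theorem}\label{th:multi}
Let $(\Gamma_t)$ be a family of WP multicurves. Assume that it is parametrized either by holomorphic families of collars in the sense of Section \ref{sec:collars}, or by embeddings into $\C$ that depend holomorphically on $t$ in the $C^2$ topology. Then $t\mapsto\Ar(\Gamma_t)$ is continuous and superharmonic.
\end{theorem}

These statements have consequences in which no complex parameter appears. The first is an inequality of Hadamard or Brunn--Minkowski type.

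\begin{corollary}\label{cor:three}
Let $\Gamma_0$ and $\Gamma_1$ be disjoint WP curves. Let $H$ be the harmonic function on the ring between them with $H=0$ on $\Gamma_0$ and $H=1$ on $\Gamma_1$, and set $\Gamma_s=\{H=s\}$. Then $s\mapsto\Ar(\Gamma_s)$ is continuous and concave on $[0,1]$. In particular,
\begin{equation*}
\Ar(\Gamma_s)\geq(1-s)\Ar(\Gamma_0)+s\,\Ar(\Gamma_1).
\end{equation*}
\end{corollary}

\begin{corollary}\label{cor:equi}
Let $f\colon\D\to\Chat$ be univalent and not a M\"obius map. Then $s\mapsto\Ar(f(e^s\s^1))$ is concave and strictly decreasing on $(-\infty,0)$, with limit $-2\pi$ at $-\infty$. If $f(\D)$ is bounded by a WP curve $\Gamma$, the limit at $0$ is $\Ar(\Gamma)$. Consequently, the circle is the only local maximum of $\Ar$ on $T_0(1)$, and every nonempty superlevel set of $\Ar$ in $T_0(1)$ is contractible.
\end{corollary}

The bound $\Ar\leq-2\pi$ was known for smooth curves \cite{AM,Bernstein}. The monotonicity is the counterpart of a theorem of Viklund--Wang \cite{VW} for the Loewner energy. Our last application concerns the holographic mutual information $\mathrm{MI}(\Gamma_1,\Gamma_2)\coloneqq\Ar(\Gamma_1)+\Ar(\Gamma_2)-\Ar(\Gamma_1\cup\Gamma_2)$.

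\begin{corollary}\label{cor:MI}
For any two WP curves, the function $L\mapsto\mathrm{MI}(\Gamma_1,L\Gamma_2)$ is continuous and plurisubharmonic on $\{L\in\PSL:\Gamma_1\cap L\Gamma_2=\emptyset\}$. In particular, it is subharmonic under translations of $\Gamma_2$, and so has no strict local maximum.
\end{corollary}

We add three comments.
\begin{enumerate}
\item The sign comes from stability alone. Theorem \ref{th:levi} holds on any complete oriented stable minimal surface, and its proof uses neither a moment map nor a deformation to the totally geodesic case.
\item Theorem \ref{th:motion} places $-\Ar$ among the quantities with a sub-mean value property under arbitrary holomorphic motions, such as the packing and upper Minkowski dimensions \cite{FRY}. The Hausdorff dimension is not subharmonic in general \cite{RY}.
\item We do not claim that $\Ar$ is differentiable on $T_0(1)$, or that $t\mapsto\Ar(\Gamma_t)$ is continuous under the sole hypotheses of Theorem \ref{th:motion}. For disconnected curves, we only treat the motions of Theorem \ref{th:multi}.
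\end{enumerate}

\textbf{Sketch of the proof of Theorems \ref{th:psh} and \ref{th:multi}.} Since $\Ar(\Gamma_t)$ is a minimum, it is enough to construct competitors with a small average area. We move each point of a minimizer $Y$ for $\Gamma_0$ by a M\"obius map $G_t$ that depends on the point and is holomorphic in $t$. Near infinity, we use the osculating M\"obius maps of the motion, which carry one Epstein surface to the other. The Laplacian in $t$ of the area is then an indefinite Hermitian form $\Qr(\omega)$, where $\omega$ is a closed $1$-form with values in $\mathfrak{sl}_2(\C)$, and we are free to modify $\omega$ by an exact form. We show that such a modification makes $\Qr$ nonpositive, up to an arbitrarily small error. Exact forms alone do not cancel the positive part of $\omega$. What is missing is supplied by forms $\Tr\vp$ that are $\Qr$-orthogonal to every closed form, and on which $\Qr$ equals the second variation of area. Stability is applied to these auxiliary functions $\vp$.

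\textbf{Sketch of the proof of Theorem \ref{th:motion}.} On the boundary of the parameter disk we replace each curve by an equipotential, which can only increase $\Ar$. We then fill this loop of smooth curves by a smooth holomorphic family, using a theorem of Forstneri\v c \cite{Forstneric}, and apply Theorem \ref{th:multi}. The idea of using such fillings for conformal energies of curves was suggested by \cite{MW}.

\textbf{Organization.} Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:ends}, we describe the ends of minimizers and prove that $\Ar$ is continuous. Section \ref{sec:levi} contains the Hermitian inequality. Theorems \ref{th:psh} and \ref{th:multi} are proved in Section \ref{sec:super}. The corollaries and Theorem \ref{th:motion} are proved in Section \ref{sec:level}.

\section{Collars, Epstein coordinates and Killing fields}\label{sec:prelim}

On $\D$, all norms, balls and Sobolev spaces refer to the Poincar\'e metric $g_\D$. We write $\varrho(z)$ for the distance to the origin, $A_r\coloneqq\{r<|z|<1\}$, and $\fint_\eps$ for the mean over the circle $|t|=\eps$.

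A holomorphic quadratic differential $q$ has pointwise norm $|q|_\D\coloneqq\frac14(1-|z|^2)^2|q|$. If $r<r'$, Cauchy's estimates bound $q$ and each of its covariant derivatives by $C\|q\|_{L^2(A_r)}$, both in $L^2(A_{r'})$ and in $L^\infty(A_{r'})$. They also show that these derivatives tend to $0$ as $|z|\to1$, uniformly for $q$ in a compact subset of $L^2(A_r)$.

\subsection{Weil--Petersson topology}

Let $\Sc(f)$ be the Schwarzian derivative. The space $T_0(1)$ consists of the differentials $q=\Sc(f)\in L^2(\D)$, where $f$ is conformal on $\D$ and has a quasiconformal extension to $\Chat$. It is open in the Hilbert space of holomorphic $L^2$ differentials, its inclusion in the universal Teichm\"uller space is continuous, and the curves $f(\s^1)$ are the WP curves \cite{TT}. We recover $f$ from $q$ by requiring it to have the $2$-jet of the identity at $0$, and we write $\Ar(q)\coloneqq\Ar(f(\s^1))$.

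\subsection{Collars}\label{sec:collars}

A \emph{collar} of a Jordan curve $\gamma$ is a conformal embedding $f\colon A_r\to\Chat$ such that $\Sc(f)\in L^2(A_r)$ and $f$ extends to a quasiconformal homeomorphism of $\Chat$ with $f(\s^1)=\gamma$. We increase $r$ whenever convenient. The Riemann maps of a WP curve are collars, and so is any map that is univalent near $\s^1$.

We say that collars $f_n$ \emph{converge} to $f$ if they are defined on the same $A_r$, have extensions of uniformly bounded dilatation, converge to $f$ locally uniformly on $A_r$, and satisfy $\Sc(f_n)\to\Sc(f)$ in $L^2(A_r)$. The extensions then form a precompact family of homeomorphisms of $\Chat$. Convergence in $T_0(1)$ implies convergence of the normalized maps as collars.

A \emph{holomorphic family of collars} is a family of collars $f_t\colon A_r\to\Chat$ such that $t\mapsto f_t(z)$ is holomorphic for each $z$ and $\|\Sc(f_t)\|_{L^2(A_r)}$ is locally bounded. The map $t\mapsto\Sc(f_t)\in L^2(A_r)$ is then holomorphic. By S\l odkowski's theorem \cite{Slodkowski}, every holomorphic motion extends to a jointly continuous holomorphic motion of $\Chat$, by quasiconformal maps of locally bounded dilatation. Hence $f_t\to f_{t_0}$ as collars when $t\to t_0$. Holomorphic disks in $T_0(1)$ give holomorphic families of collars.

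\subsection{Epstein coordinates}

Let $P\subset\Hd^3$ be the plane bounded by $\s^1$. We denote by $(z,\tau)\in\D\times\R$ the point at signed distance $\tau$ from $P$ on the geodesic orthogonal to $P$ that ends at $z$, and we set $o\coloneqq(0,0)$. For a collar $f$, let $M_f(z)\in\PSL$ be the M\"obius map with the same $2$-jet as $f$ at $z$. Following Epstein \cite{Epstein}, we define
\begin{equation*}
\Psi_f(z,\tau)\coloneqq M_f(z)\cdot(z,\tau).
\end{equation*}
When $f$ is a Riemann map, $\Psi_f(\cdot,0)$ is the Epstein surface used in \cite{BBVPW,Martino}. If $L\in\PSL$ and $T$ is an automorphism of $\D$, then $\Psi_{LfT}(z,\tau)=L\Psi_f(Tz,\tau)$. Viewing $\g\coloneqq\mathfrak{sl}_2(\C)$ as the quadratic vector fields on $\Chat$, we have, with $q=\Sc(f)$,
\begin{equation}\label{eq:MC}
M_f^{-1}\dd M_f=\tfrac12\,q(z)\,(w-z)^2\partial_w\;\dd z .
\end{equation}
This yields Epstein's formula
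\begin{equation}\label{eq:Epstein}
\Psi_f^*g_{\Hd^3}=\dd\tau^2+g_\D(\Theta\,\cdot,\Theta\,\cdot),\qquad\Theta\coloneqq\cosh\tau\,\Id+e^{-\tau}\Ss,
\end{equation}
where $\Ss$ is a traceless symmetric endomorphism of $T\D$, real-linear in $q$, with eigenvalues $\pm|q|_\D$.

Suppose that $|u|\leq1$ and $|q|_\D\leq\frac1{10}$. Then the graph $X(z)=\Psi_f(z,u(z))$ is an immersion, with area density
\begin{equation}\label{eq:density}
\mathcal L(u,\nabla u,\Ss)=\det\Theta\,\sqrt{1+|\Theta^{-1}\nabla u|^2},\qquad\Theta=\cosh u\,\Id+e^{-u}\Ss .
\end{equation}
Its shape operator is a smooth function of $\mathbf j\coloneqq(u,\nabla u,\nabla^2u,\Ss,\nabla\Ss)$ that vanishes at $\mathbf j=0$. By the Gauss equation, its curvature $K_X$ satisfies
\begin{equation}\label{eq:quadratic}
(K_X+1)\,\dd\vol_X=\det B\;\dd\vol_X=\mathcal D(\mathbf j)\,\dd\vol_\D,
\end{equation}
where $\mathcal D$ is a universal smooth function with $\mathcal D(0)=0$ and $\dd\mathcal D(0)=0$.

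\subsection{Killing fields}\label{sec:Killing}

Let $\xi^\#$ be the Killing field generated by $\xi\in\g$. At each $p\in\Hd^3$, the map $\xi\mapsto\xi^\#(p)-\ii(\ii\xi)^\#(p)$ identifies $\g$ with $T_p\Hd^3\otimes\C$. For a suitable orientation of $\Hd^3$, the differential of $\g$-valued functions becomes
\begin{equation}\label{eq:connection}
\dd s(V)=\nabla_Vs+\ii\,V\times s,
\end{equation}
where $\times$ is the cross product; see \cite[Section 2]{HK}. Along a map $X\colon\Sigma\to\Hd^3$, we always identify $\g$ with $T_{X(p)}\Hd^3\otimes\C$, and we take norms and real parts there. If $G\colon\Sigma\to\PSL$ is smooth, the map $GX\colon p\mapsto G(p)X(p)$ induces the metric
\begin{equation}\label{eq:metric}
(GX)^*g_{\Hd^3}=\big|\dd X+\Re(G^{-1}\dd G)\big|^2 .
\end{equation}

\section{Minimizers near the conformal boundary}\label{sec:ends}

Let $\Gamma=\Gamma^1\cup\dots\cup\Gamma^m$ be a WP multicurve. We write $\Chat\setminus\Gamma=\Omega_+\sqcup\Omega_-$, where each $\Gamma^j$ has $\Omega_+$ on one side and $\Omega_-$ on the other. Let $U_\pm$ be the union of the open half-spaces over the round disks contained in $\Omega_\pm$. The complement of $U_+\cup U_-$ is the convex hull of $\Gamma$.

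A \emph{minimizer} for $\Gamma$ is the boundary $Y$ of a set $E$ that minimizes perimeter under compactly supported changes and satisfies $U_+\subset E\subset\Hd^3\setminus U_-$. Minimizers exist: one solves the Plateau problem in large balls and uses planes as barriers, as in \cite{Anderson}. They are smooth, properly embedded, oriented and stable \cite{Giusti}.

\subsection{Structure of the ends}

The next statement is related to the results of \cite{Bishop}. We need it with uniform constants and in Epstein coordinates.

\begin{proposition}\label{prop:ends}
Let $\Kr$ be a sequentially compact set of $m$-tuples $(f^1,\dots,f^m)$ of collars of disjoint curves. There exist $r<1$ and $C>0$ with the following property. If $Y$ is a minimizer for the multicurve of an element of $\Kr$, then, outside a compact set, $Y$ is the disjoint union of $m$ embedded graphs
\begin{equation*}
X^j(z)=\Psi_{f^j}(z,u^j(z)),\qquad z\in A_r .
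\end{equation*}
We have $\|u^j\|_{C^3(A_r)}\leq1$ and $\|u^j\|_{W^{2,2}(A_r)}\leq C$, and $u^j$ tends to $0$ in $C^3$ as $|z|\to1$.
\end{proposition}

\begin{proof}
We fix $j$ and omit it. Consider a convergent sequence in $\Kr$, with $j$-th collars $f_k\to f$, multicurves $\Gamma_k$ and minimizers $Y_k$. Let $z_k\in\D$ tend to $\zeta\in\s^1$. We choose automorphisms $T_k$ of $\D$ with $T_k(0)=z_k$ and set
\begin{equation*}
L_k\coloneqq\big(M_{f_k}(z_k)T_k\big)^{-1},\qquad h_k\coloneqq L_kf_kT_k .
\end{equation*}

\begin{claim}\label{cl:blowup}
The family $(h_k)$ is precompact among homeomorphisms of $\Chat$. On compact sets, $\Psi_{h_k}\to\Id$ smoothly, and $L_kY_k\to P$ smoothly with multiplicity one.
\end{claim}

\begin{proof}
The map $h_k$ has the $2$-jet of the identity at $0$. It is conformal on subsets that exhaust $\D$, and $|\Sc(h_k)|_\D=|\Sc(f_k)|_\D\circ T_k\to0$ locally uniformly. Hence $h_k\to\Id$ locally uniformly on $\D$, and $\Psi_{h_k}\to\Id$. The dilatations are bounded, so $(h_k)$ is precompact, and every limit is the identity on $\overline\D$.

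Along a subsequence, $T_k^{-1}$ converges to a point of $\s^1$, uniformly outside any neighborhood of $\zeta$. The $f_k$-preimages of the other components of $\Gamma_k$ stay away from $\s^1$, so the images of these components under $L_k$ shrink to that point. Thus $L_k\Gamma_k\to\s^1$ in the Hausdorff sense, and the two sides of $\s^1$ are filled in the limit by the two different regions $L_k\Omega_{k,\pm}$. By the definition of a minimizer, $L_kE_k$ converges to a half-space bounded by $P$. De Giorgi's regularity theorem \cite{Giusti} and Schauder estimates give the smooth convergence.
\end{proof}

By contradiction, the claim implies the following property. For all $R,\delta>0$, if $|z|$ is close enough to $1$, uniformly in $\Kr$ and $Y$, then:
\begin{quote}
$(*)$\quad $\Psi_f$ is injective on $B(z,2R)\times[-1,1]$, the preimage of $Y$ in this set is the graph of a function of $C^3$ norm at most $\delta$, and the image of this graph contains $Y\cap B(\Psi_f(z,0),R)$.
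\end{quote}
This defines $u$ and $X$ on some $A_r$ and proves the $C^3$ statements.

\emph{Embeddedness.} Since $L_k^{-1}=f_kT_kh_k^{-1}$, a subsequence of $L_k^{-1}$ converges to the constant $f(\zeta)$ away from one point. Hence $L_k^{-1}o\to f(\zeta)$. The point $X_k(z_k)$ is within distance $1$ of $L_k^{-1}o$, so it tends to $f(\zeta)$ too. The graphs are therefore proper as $|z|\to1$, and they are pairwise disjoint when $r$ is close to $1$.

Suppose now that $X_k(z_k)=X_k(z_k')$ with $z_k\neq z_k'$ and $|z_k|,|z_k'|\to1$. We use primes for the objects attached to $z_k'$. The isometries $L_k'L_k^{-1}$ move $o$ by at most $2$, so the maps $(T_k')^{-1}T_k=(h_k')^{-1}L_k'L_k^{-1}h_k$ form a precompact family. Thus the distance from $z_k$ to $z_k'$ is bounded, which contradicts $(*)$.

\emph{The graphs cover the ends.} Fix $Y$, and let $y_k\in Y$ diverge. We may assume that $y_k$ tends to a point of some $\Gamma^j$, with collar $f$. Choose isometries $N_k$ with $N_ky_k=o$. Along a subsequence, they send the complement of any neighborhood of that point to sets of vanishing spherical diameter. The convex hull of $N_k\Gamma$ contains $o$, so the diameter of $N_k\Gamma^j$ is bounded below. Hence $N_k\Gamma^j$ contains three uniformly separated points.

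We choose automorphisms $T_k$ of $\D$ such that $N_kfT_k$ sends $\{1,\ii,-1\}$ to these points. Then $(N_kfT_k)$ is precompact. As $N_k$ diverges, so does $T_k$, and $z_k\coloneqq T_k(0)$ approaches $\s^1$. The limits of $N_kfT_k$ are conformal on $\D$, so their osculating maps at $0$, namely $N_kM_f(z_k)T_k$, stay bounded. This means that $y_k$ is at bounded distance from $\Psi_f(z_k,0)$. By $(*)$, the point $y_k$ lies on the graph for large $k$.

\emph{The $W^{2,2}$ bound.} Let $\mathsf p$ denote the gradient variable in \eqref{eq:density}. Since $\mathcal L(u,\mathsf p,0)=1+u^2+\frac12|\mathsf p|^2+O\big((|u|+|\mathsf p|)^4\big)$, we have
\begin{equation*}
|\partial_{\mathsf p}\mathcal L-\mathsf p|+|\partial_u\mathcal L-2u|\leq C(|u|+|\mathsf p|)^2+C|\Ss| .
\end{equation*}
Take $r$ such that $|u|+|\nabla u|\leq\delta$ on $A_r$, and fix $r<r'<1$. Let $\vartheta_0$ vanish near $|z|=r$ and equal $1$ on $A_{r'}$, and set $\vartheta\coloneqq\vartheta_0\min(1,e^{R-\varrho})$. Then $\vartheta^2$ is integrable, and $|\nabla\vartheta|\leq\vartheta$ on $A_{r'}$. We test the Euler--Lagrange equation of $\mathcal L$ with $\vartheta^2u$. Writing $\mathsf e\coloneqq|\nabla u|^2+2u^2$ and using $2|u||\nabla u|\leq\mathsf e/\sqrt2$, we obtain
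\begin{equation*}
\int\vartheta^2\mathsf e\leq\Big(\frac1{\sqrt2}+C\delta\Big)\int\vartheta^2\mathsf e+C\int\vartheta^2|\Ss|\sqrt{\mathsf e}+C,
\end{equation*}
with constants independent of $R$. For small $\delta$, letting $R\to\infty$ gives $\|u\|_{W^{1,2}(A_{r'})}\leq C(1+\|\Ss\|_{L^2(A_r)})$.

Finally, the minimal surface equation reads $a^{ik}\nabla^2_{ik}u=O(|u|+|\nabla u|+|\Ss|+|\nabla\Ss|)$, with uniformly elliptic Lipschitz coefficients. Summing the interior $W^{2,2}$ estimates over unit balls and increasing $r$ concludes the proof.
\end{proof}

\subsection{The renormalized area of a multicurve}

Fix collars $f^1,\dots,f^m$ for $\Gamma$. An immersion $X\colon\Sigma\to\Hd^3$ is \emph{admissible} if $\Sigma$ is the union of a compact surface and $m$ copies of some $A_r$, and if $X=\Psi_{f^j}(z,u^j(z))$ on the $j$-th copy, where $u^j\in W^{2,2}(A_r)$ tends to $0$ in $C^2$ as $|z|\to1$. We define
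\begin{equation}\label{eq:defA}
\Ar(X)\coloneqq-2\pi\chi(\Sigma)+\int_\Sigma(K_X+1)\,\dd\vol_X .
\end{equation}
The integral converges absolutely by \eqref{eq:quadratic}. Minimizers are admissible for every choice of collars by Proposition \ref{prop:ends}, and for them \eqref{eq:defA} is \eqref{eq:AM}.

\begin{lemma}\label{lm:comparison}
If $Y$ is a minimizer and $X$ is admissible, then $\Ar(X)\geq\Ar(Y)$. In particular, $\Ar(\Gamma)\coloneqq\Ar(Y)$ does not depend on the minimizer, and it is M\"obius invariant.
\end{lemma}

\begin{proof}
Let $u^j$ and $v^j$ describe the ends of $X$ and $Y$. Let $\chi_k$ equal $1$ on $\{\varrho\leq k\}$ and $0$ on $\{\varrho\geq k+1\}$, with derivatives bounded uniformly in $k$. We define $X_k$ by replacing $u^j$ with $v^j+\chi_k(u^j-v^j)$. By \eqref{eq:quadratic}, $\Ar(X_k)\to\Ar(X)$.

The surfaces $X_k$ and $Y$ agree on $\{\varrho\geq k+1\}$. We cut both along $\{\varrho=k+2\}$. By the Gauss--Bonnet formula, $\Ar(X_k)-\Ar(Y)$ is the difference of the areas of the two compact pieces. These pieces have the same boundary, so their difference modulo $2$ bounds a bounded set $W$. Comparing the perimeter of $E$ with that of $E\triangle W$ shows that $\Ar(X_k)\geq\Ar(Y)$.
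\end{proof}

\subsection{Continuity}\label{sec:transport}

Let $X\colon Y\to\Hd^3$ be the inclusion of a minimizer, with ends written over collars $f^j$ on $A_r$. Let $\tilde f^j$ be nearby collars, bounding a multicurve $\tilde\Gamma$. We fix $r<r_1<r_2<1$ and a cutoff $\chi$ equal to $0$ on $\{|z|\leq r_1\}$ and to $1$ on $\{|z|\geq r_2\}$. We define $G\colon Y\to\PSL$ to be the identity outside the ends, and on the $j$-th end we set
\begin{equation}\label{eq:G}
G\coloneqq\begin{cases}\exp\big(\chi\log(M_{\tilde f^j}M_{f^j}^{-1})\big)&\text{if }|z|\leq r_2,\\[1mm] M_{\tilde f^j}M_{f^j}^{-1}&\text{if }|z|\geq r_2 .\end{cases}
\end{equation}
The logarithm is only needed on $\{r_1\leq|z|\leq r_2\}$, where its argument is close to the identity. On $A_{r_2}$ we have $GX=\Psi_{\tilde f^j}(z,u^j(z))$. Hence $GX$ is admissible for $\tilde\Gamma$.

\begin{proposition}\label{prop:continuity}
If collars of the components of $\Gamma_n$ converge to collars of the components of $\Gamma$, then $\Ar(\Gamma_n)\to\Ar(\Gamma)$. The same conclusion holds if $\Gamma_n\to\Gamma$ as $C^2$ embeddings into $\C$.
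\end{proposition}

\begin{proof}
The sequence and its limit form a compact set $\Kr$, so $r$ and $C$ in Proposition \ref{prop:ends} can be fixed. We apply \eqref{eq:G} to the pair $(\Gamma,\Gamma_n)$ and to the pair $(\Gamma_n,\Gamma)$, and we estimate $\Ar(GX)-\Ar(X)$ in both cases. The region where $G=\Id$ does not contribute. On the annuli $\{r_1\leq|z|\leq r_2\}$, the maps $X$ are uniformly immersed and bounded in $C^3$, while $G\to\Id$ smoothly. Their contribution tends to $0$. On $A_{r_2}$, formula \eqref{eq:quadratic} gives
\begin{equation*}
\int|\mathcal D(\tilde{\mathbf j})-\mathcal D(\mathbf j)|\leq C\big(\|\mathbf j\|_{L^2}+\|\tilde{\mathbf j}\|_{L^2}\big)\,\|\tilde\Ss-\Ss\|_{W^{1,2}}\longrightarrow0 .
\end{equation*}
By Lemma \ref{lm:comparison}, $\Ar(\Gamma_n)\leq\Ar(\Gamma)+o(1)$ and $\Ar(\Gamma)\leq\Ar(\Gamma_n)+o(1)$.

Now suppose that a component converges in $C^2$. Let $f_n\to f$ be Riemann maps onto the bounded sides, normalized at a fixed point. By the Kellogg--Warschawski theorem \cite{Warschawski,Pommerenke}, the functions $\log f_n'$ are bounded in the Euclidean H\"older space $C^\alpha(\overline\D)$ for each $\alpha<1$. They therefore converge in $C^{3/4}(\overline\D)$. Cauchy's estimates give $|\Sc(f_n)-\Sc(f)|_\D\leq o(1)(1-|z|)^{3/4}$. Hence $\Sc(f_n)\to\Sc(f)$ in $T_0(1)$, and the first part applies.
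\end{proof}

\section{The Levi form of the area}\label{sec:levi}

In this section, $X\colon\Sigma\to\Hd^3$ is any complete oriented minimal immersion. Let $\nu$ be its unit normal, $B\coloneqq\nabla\nu$, and $J\coloneqq\nu\times\cdot$. The endomorphisms $B$ and $BJ$ of $T\Sigma$ are symmetric and traceless. We extend $\scal\cdot\cdot$ complex bilinearly and write $|v|^2=\scal v{\bar v}$. For tangent fields, we set $\curl v\coloneqq-\dv(Jv)$, so that $\curl(Jv)=\dv v$. The surface is \emph{stable} if
\begin{equation*}
\Ir(\vp)\coloneqq\int_\Sigma|\nabla\vp|^2+(2-|B|^2)|\vp|^2\geq0\qquad\text{for all }\vp\in C^\infty_c(\Sigma,\C).
\end{equation*}

\subsection{The Hermitian form}

With the identification of Section \ref{sec:Killing}, a $\g$-valued $1$-form can be written uniquely as
\begin{equation*}
\omega(V)=(a\,\Id+b\,J+\beta)V+\scal\eta V\nu .
\end{equation*}
Here $a$ and $b$ are complex functions, $\eta$ is a complex tangent field, and $\beta$ is a complex traceless symmetric endomorphism. We write $\omega=(\eta,a,b;\beta)$ and $\omega_+\coloneqq(\eta,a,b;0)$. For $L^2$ forms, we define
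\begin{equation}\label{eq:Q}
\Qr(\omega,\omega')\coloneqq\int_\Sigma\scal\eta{\bar\eta'}+2a\bar a'+2b\bar b'-\scal\beta{\bar\beta'},\qquad\Qr(\omega)\coloneqq\Qr(\omega,\omega)=2\|\omega_+\|_{L^2}^2-\|\omega\|_{L^2}^2 .
\end{equation}
For a complex function $\vp$ and a complex tangent field $v$, formula \eqref{eq:connection} gives
\begin{equation}\label{eq:exact}
\dd(\vp\nu)=(\nabla\vp,\,0,\,-\ii\vp;\ \vp B),\qquad(\dd v)_+=\big(-Bv-\ii Jv,\ \tfrac12\dv v,\ \tfrac12\curl v;\ 0\big).
\end{equation}
We also introduce the auxiliary forms
\begin{equation}\label{eq:T}
\Tr\vp\coloneqq(J\nabla\vp,\,\ii\vp,\,0;\ \vp BJ).
\end{equation}

\begin{lemma}\label{lm:orthogonal}
Let $\vp\in C_c^\infty(\Sigma,\C)$. Then $\Qr(\Tr\vp)=\Ir(\vp)$, and $\Qr(\omega,\Tr\vp)=0$ for every smooth closed form $\omega$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:Q} and \eqref{eq:T}. For the second one, set $W\coloneqq a\,\Id+bJ+\beta$, and let $(e_1,e_2=Je_1)$ be an orthonormal frame. By \eqref{eq:exact}, the normal component of $\dd\omega(e_1,e_2)$ is
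\begin{equation*}
\curl\eta-\scal{(B+\ii J)We_2}{e_1}+\scal{(B+\ii J)We_1}{e_2}=\curl\eta+2\ii a+\scal\beta{BJ}.
\end{equation*}
This expression vanishes when $\omega$ is closed. An integration by parts now gives
\begin{equation*}
\Qr(\omega,\Tr\vp)=\int_\Sigma\scal\eta{J\nabla\bar\vp}-2\ii a\bar\vp-\bar\vp\scal\beta{BJ}=-\int_\Sigma\bar\vp\,\big(\curl\eta+2\ii a+\scal\beta{BJ}\big)=0.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lm:dense}
The forms $(\dd s+\Tr\vp)_+$, with $s\in C_c^\infty(\Sigma,\g)$ and $\vp\in C_c^\infty(\Sigma,\C)$, are dense in the space of $L^2$ forms with $\beta=0$.
\end{lemma}

\begin{proof}
Let $(\eta,a,b;0)\in L^2$ be orthogonal to all of them. Testing against $\dd(\vp\nu)$ and against $\Tr\vp$ gives
\begin{equation}\label{eq:divcurl}
\dv\eta=2\ii b,\qquad\curl\eta=-2\ii a .
\end{equation}
In particular, $\eta\in W^{1,2}_{\rm loc}$. Testing against $\dd v$ gives
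\begin{equation*}
\int_\Sigma\scal\eta{-B\bar v+\ii J\bar v}+a\dv\bar v+b\curl\bar v=0,
\end{equation*}
and this extends to compactly supported fields $v\in W^{1,2}$. We take $v=\chi J\eta$, where $\chi$ is a real cutoff function. By \eqref{eq:divcurl}, $\dv(J\bar\eta)=-2\ii\bar a$ and $\curl(J\bar\eta)=-2\ii\bar b$. Therefore
\begin{equation*}
\int_\Sigma\chi\,\scal\eta{BJ\bar\eta}+\ii\int_\Sigma\chi\,\big(|\eta|^2+2|a|^2+2|b|^2\big)=\int_\Sigma a\scal{\nabla\chi}{J\bar\eta}+b\scal{\nabla\chi}{\bar\eta}.
\end{equation*}
The first integral is real, because $BJ$ is real and symmetric. Since $\Sigma$ is complete, we may let $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$. Taking imaginary parts, we find that $\eta$, $a$ and $b$ vanish.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{th:levi}
Assume that $X$ is stable, and let $\omega\in L^2$ be a smooth closed $\g$-valued $1$-form. Then
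\begin{equation*}
\Lev(\omega)\coloneqq-\inf_{s\in C_c^\infty(\Sigma,\g)}\Qr(\omega-\dd s)\in[0,+\infty].
\end{equation*}
More precisely, there are compactly supported $s_n$ and $\vp_n$ such that
\begin{equation}\label{eq:levi}
\limsup_{n\to\infty}\Big(\|\omega-\dd s_n-\Tr\vp_n\|_{L^2}^2+\Ir(\vp_n)\Big)\leq\Lev(\omega).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:dense}, we can choose $s_n$ and $\vp_n$ so that $\theta_n\coloneqq\omega-\dd s_n-\Tr\vp_n$ satisfies $\|(\theta_n)_+\|_{L^2}\to0$. The form $\omega-\dd s_n$ is closed, so Lemma \ref{lm:orthogonal} gives $\Qr(\theta_n)=\Qr(\omega-\dd s_n)+\Ir(\vp_n)$. By \eqref{eq:Q},
\begin{equation*}
-\Qr(\omega-\dd s_n)=\|\theta_n\|_{L^2}^2+\Ir(\vp_n)-2\|(\theta_n)_+\|_{L^2}^2 .
\end{equation*}
This proves \eqref{eq:levi}. The left-hand side of \eqref{eq:levi} is nonnegative by stability.
\end{proof}

We will also need the estimate
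\begin{equation}\label{eq:coercive}
\|\dd s\|_{L^2}\geq\|s\|_{L^2}\qquad\text{for }s\in C_c^\infty(\Sigma,\g).
\end{equation}
To prove it, we expand $|\dd s|^2$ using \eqref{eq:connection}. The operator $\ii V\times\cdot$ is Hermitian and the mean curvature vanishes, so the cross term is the divergence of the $1$-form $V\mapsto\scal{\ii V\times s}{\bar s}$. It remains to note that $|e_1\times s|^2+|e_2\times s|^2\geq|s|^2$.

\section{Superharmonicity of $\Ar$}\label{sec:super}

\subsection{Mean value of the competitors}

Let $(\Gamma_t)$ be given, for $t$ near $0$, by holomorphic families of collars $f_t^j$. Let $X\colon Y\to\Hd^3$ be the inclusion of a minimizer for $\Gamma_0$. We denote by $G_t$ the map \eqref{eq:G} for $f^j=f^j_0$ and $\tilde f^j=f^j_t$. It is holomorphic in $t$, and $G_0=\Id$. We set
\begin{equation*}
\sigma\coloneqq\partial_tG_t|_{t=0}\colon Y\to\g,\qquad\omega\coloneqq\dd\sigma .
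\end{equation*}

\begin{lemma}\label{lm:mean}
The form $\omega$ is in $L^2$. For each $s\in C_c^\infty(Y,\g)$, the map $X_t\coloneqq G_te^{-ts}X$ is admissible for $\Gamma_t$ when $t$ is small, and
\begin{equation*}
\fint_\eps\Ar(X_t)=\Ar(\Gamma_0)+\frac{\eps^2}4\,\Qr(\omega-\dd s)+O(\eps^3).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\omega_t\coloneqq(G_te^{-ts})^{-1}\dd(G_te^{-ts})$. Far out on an end, \eqref{eq:MC} gives
\begin{equation*}
\omega_t=\Ad(M_{f_0}(z))\Big(\tfrac12\big(\Sc(f_t)-\Sc(f_0)\big)(z)\,(w-z)^2\partial_w\Big)\,\dd z .
\end{equation*}
At the point $X(z)=M_{f_0}(z)\cdot(z,u(z))$, this form and its covariant derivative are bounded by a constant times $\Sc(f_t)-\Sc(f_0)$ and its covariant derivative. Indeed, we may normalize $z=0$ and $M_{f_0}(0)=\Id$, and the relevant derivatives of $u$ and $\Sc(f_0)$ are bounded. It follows that $t\mapsto\omega_t$ is holomorphic with values in $W^{1,2}\cap W^{1,\infty}$, and that
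\begin{equation*}
\omega_t=t(\omega-\dd s)+O(|t|^2)
\end{equation*}
in this space. By \eqref{eq:metric}, $X_t$ is an immersion for small $t$. It agrees with $G_tX$ outside a compact set, so it is admissible.

Write $p_t\coloneqq\Re\omega_t=(\eta,a,b;\beta)$, now with real components, and $W\coloneqq a\,\Id+bJ+\beta$. The metric induced by $X_t$ is $g_t=|(\Id+W)\cdot|^2+\scal\eta\cdot^2$. Since $\det W=a^2+b^2-\frac12|\beta|^2$, its area density with respect to $g_0$ is
\begin{equation*}
\mathrm{Jac}_t=1+2a+\tfrac12\big(|\eta|^2+2a^2+2b^2-|\beta|^2\big)+O(|p_t|^3).
\end{equation*}
We have $\fint_\eps p_t=0$, so the linear term has mean zero at every point. Moreover, the mean of a real quadratic form on $\Re(t\xi)$ equals $\frac{\eps^2}2$ times its Hermitian extension evaluated on $\xi$. Hence $\fint_\eps(\mathrm{Jac}_t-1)$ is integrable, and
\begin{equation}\label{eq:meanJac}
\int_Y\fint_\eps(\mathrm{Jac}_t-1)\,\dd\vol_Y=\frac{\eps^2}4\,\Qr(\omega-\dd s)+O(\eps^3).
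\end{equation}

We turn to the curvature term in \eqref{eq:defA}. Write $g_t=g_0(R_t\cdot,R_t\cdot)$, where $R_t$ is symmetric, positive and a smooth function of $p_t$. If $(e_k)$ is a local $g_0$-orthonormal frame, then $(R_t^{-1}e_k)$ is $g_t$-orthonormal. The difference of the two connection forms is a global $1$-form $\varpi_t$, linear in $\nabla R_t$ with coefficients smooth in $R_t$, and
\begin{equation*}
K_{X_t}\dd\vol_{X_t}=K_X\dd\vol_Y+\dd\varpi_t .
\end{equation*}
Thus $\varpi_t$ is a linear expression in $\nabla p_t$ plus $O(|p_t||\nabla p_t|)$. The linear part has mean zero, so $\fint_\eps\varpi_t\in L^1(Y)$.

Let $\chi_k$ be compactly supported cutoffs that exhaust $Y$, with $|\nabla\chi_k|\leq1$. Then
\begin{equation*}
\fint_\eps\int_Y\chi_k\Big[(K_{X_t}+1)\dd\vol_{X_t}-(K_X+1)\dd\vol_Y\Big]=\int_Y\chi_k\fint_\eps(\mathrm{Jac}_t-1)\,\dd\vol_Y-\int_Y\dd\chi_k\wedge\fint_\eps\varpi_t .
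\end{equation*}
The last integral tends to $0$ as $k\to\infty$. By \eqref{eq:quadratic}, $\int|K_{X_t}+1|\,\dd\vol_{X_t}$ is bounded uniformly in $t$, so the left-hand side tends to $\fint_\eps\Ar(X_t)-\Ar(\Gamma_0)$. We conclude with \eqref{eq:meanJac}.
\end{proof}

By Lemma \ref{lm:comparison}, $\Ar(\Gamma_t)\leq\Ar(X_t)$. Taking the infimum over $s$ and using Theorem \ref{th:levi}, we obtain
\begin{equation}\label{eq:key}
\limsup_{\eps\to0}\frac4{\eps^2}\left(\fint_\eps\Ar(\Gamma_t)-\Ar(\Gamma_0)\right)\leq-\Lev(\omega)\leq0 .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:multi}]
Continuity follows from Proposition \ref{prop:continuity}. For holomorphic families of collars, \eqref{eq:key} holds at every point of the parameter domain. Hence, if $\delta>0$ and $H$ is harmonic, the function $\Ar(\Gamma_t)-\delta|t|^2-H(t)$ has no local minimum. Letting $\delta\to0$ shows that $t\mapsto\Ar(\Gamma_t)$ is superharmonic.

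Now let the components be parametrized by $C^2$ embeddings $\gamma_t\colon\s^1\to\C$ that are holomorphic in $t$. Their Fej\'er means $\gamma_t^n$ are Laurent polynomials with coefficients holomorphic in $t$, and they converge to $\gamma_t$ in $C^2$, locally uniformly in $t$. For large $n$, they are univalent near $\s^1$ and form holomorphic families of collars. By Proposition \ref{prop:continuity}, $\Ar(\Gamma_t)$ is a locally uniform limit of superharmonic functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:psh}]
Continuity and plurisubharmonicity follow from Proposition \ref{prop:continuity} and Theorem \ref{th:multi}. To prove \eqref{eq:strict}, we fix $q$ and a minimizer $Y$. The surface $Y$ has one end and no compact component, so it is connected. The family $q+t\dot q$ gives maps $f_t$ and a form $\omega_{\dot q}=\dd\sigma$ that depends linearly on $\dot q$. By \eqref{eq:key}, it suffices to locate the directions with $\Lev(\omega_{\dot q})=0$.

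Since $|B|\to0$ at infinity, the nonnegative operator $-\Delta+2-|B|^2$ has its essential spectrum in $[2,\infty)$. Its $L^2$ kernel $\mathcal N$ has dimension at most one, and $Y$ is \emph{strictly stable} when $\mathcal N=\{0\}$. If $\Pi$ is the orthogonal projection onto $\mathcal N$, then $\Ir(\vp)\geq c\|\vp-\Pi\vp\|^2_{W^{1,2}}$ for some $c>0$. Let $\mathcal Z$ be the $L^2$ closure of $\dd\,C_c^\infty(Y,\g)$. The operator $\Tr$ is bounded from $W^{1,2}$ to $L^2$. Thus, if $\Lev(\omega_{\dot q})=0$, then \eqref{eq:levi} shows that $\omega_{\dot q}$ lies in the closed space $\mathcal Z+\Tr\mathcal N$. We define
\begin{equation*}
N_q\coloneqq\{\dot q:\omega_{\dot q}\in\mathcal Z+\Tr\mathcal N\}.
\end{equation*}
We will have $\dim N_q\leq\dim\mathcal N$ once we show that $\omega_{\dot q}\in\mathcal Z$ forces $\dot q=0$.

Assume that $\omega_{\dot q}\in\mathcal Z$. By \eqref{eq:coercive}, $\dd\sigma=\dd s$ for some $s\in L^2$. Hence $\sigma-\xi\in L^2$ for a constant $\xi\in\g$. Write $f=f_0$ and $\dot f=\partial_tf_t|_{t=0}$. For $z\in A_{r_2}$, the quadratic vector field $\sigma(z)$ takes the value $\dot f(z)$ at the point $f(z)$. Therefore the value at $z$ of $\Ad(M_f(z)^{-1})(\sigma(z)-\xi)$ is given by the holomorphic function
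\begin{equation*}
v(z)\coloneqq\frac{\dot f(z)-\xi(f(z))}{f'(z)} .
\end{equation*}
By homogeneity and the bound $|u|\leq1$, the norm of $\sigma-\xi$ at $X(z)$ is at least $c|v(z)|/(1-|z|^2)$. Thus
\begin{equation*}
\int_{A_{r_2}}\frac{|v(z)|^2}{(1-|z|^2)^4}\,\dd x\,\dd y<\infty,
\end{equation*}
and all Laurent coefficients of $v$ vanish. So $\dot f=\xi\circ f$ on $A_{r_2}$. This variation is tangent to a family of M\"obius maps, which gives $\dot q=\partial_t\Sc(f_t)|_{t=0}=0$.
\end{proof}

\section{Level curves and arbitrary motions}\label{sec:level}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Let $g$ map $\{e^{-\mu}<|z|<1\}$ conformally onto the ring, with $\s^1$ corresponding to $\Gamma_1$. For $-\mu<\Re t<0$, the maps $z\mapsto g(e^tz)$ locally form holomorphic families of collars. The associated curve is $\Gamma_s$ with $s=1+\Re t/\mu$. A superharmonic function of $t$ that depends only on $\Re t$ is concave, so $s\mapsto\Ar(\Gamma_s)$ is concave on $(0,1)$.

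Write $g=f\circ k$, where $f$ is a Riemann map onto the side of $\Gamma_1$ that contains the ring. By reflection, $k$ extends to a univalent map near $\s^1$. Since $\Sc(g)=(\Sc(f)\circ k)(k')^2+\Sc(k)$, the map $g$ is a collar of $\Gamma_1$. The Laurent expansion of $\Sc(g)$ shows that $g(e^t\,\cdot)\to g$ as collars when $t\to0^-$. Proposition \ref{prop:continuity} gives continuity at $s=1$, and the case $s=0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Concavity is obtained as above. Let $q=\Sc(f)$. The curve $f(\lambda\s^1)$ corresponds to $q_\lambda(z)\coloneqq\lambda^2q(\lambda z)\in T_0(1)$. We have $q_\lambda\to0$ in $L^2$ as $\lambda\to0$, and $q_\lambda\to q$ in $L^2$ as $\lambda\to1$ if $q\in T_0(1)$. Since $\Ar(\s^1)=-2\pi$, Proposition \ref{prop:continuity} gives both limits.

A concave function with a finite limit at $-\infty$ is nonincreasing. It is strictly decreasing unless it is constant near $-\infty$. To exclude this, take $\lambda$ so small that $\sup|q_\lambda|_\D\leq\frac1{10}$. The Epstein surface of $f(\lambda\,\cdot)$ is then admissible. By \eqref{eq:Epstein}, it satisfies $\det B\,\dd\vol=\det\Ss\,\dd\vol_\D$. Lemma \ref{lm:comparison} gives
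\begin{equation*}
\Ar(q_\lambda)\leq-2\pi-\|q_\lambda\|^2_{L^2(\D)}<-2\pi .
\end{equation*}
Finally, $(\lambda,q)\mapsto q_\lambda$ is continuous on $[0,1]\times T_0(1)$. This homotopy contracts every superlevel set to $0$, and it shows that no $q\neq0$ is a local maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MI}]
If $f$ is a collar of $\Gamma_2$ and $t\mapsto L_t\in\PSL$ is holomorphic, then $L_tf$ is a holomorphic family of collars. The terms $\Ar(\Gamma_1)$ and $\Ar(L_t\Gamma_2)$ are constant. We conclude with Proposition \ref{prop:continuity} and Theorem \ref{th:multi}.
\end{proof}

\subsection{Arbitrary holomorphic motions}

For a univalent map $f$ on $\D$, Corollary \ref{cor:equi} allows us to define
\begin{equation*}
\Ar[f]\coloneqq\lim_{r\to1^-}\Ar(f(r\s^1))=\inf_{r<1}\Ar(f(r\s^1))\in[-\infty,-2\pi].
\end{equation*}
This equals $\Ar(\partial f(\D))$ when $f(\D)$ is bounded by a WP curve. By Proposition \ref{prop:continuity}, each function $f\mapsto\Ar(f(r\s^1))$ is continuous for locally uniform convergence. Hence
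\begin{equation}\label{eq:usc}
f_n\to f\text{ locally uniformly}\quad\Longrightarrow\quad\limsup_{n\to\infty}\Ar[f_n]\leq\Ar[f].
\end{equation}
Let $T$ be an automorphism of $\D$. Applying \eqref{eq:usc} to $z\mapsto f(T(r_nT^{-1}z))$ with $r_n\to1$ gives $\Ar[fT]\leq\Ar[f]$, and equality follows by symmetry. So $\Ar[f]$ depends only on $\Omega=f(\D)$, and we denote it by $\Ar[\Omega]$.

\begin{theorem}\label{th:domains}
Let $\Omega\subset\Chat$ be a domain conformally equivalent to $\D$, let $(h_t)$ be a holomorphic motion of $\Chat$, and set $\Omega_t\coloneqq h_t(\Omega)$. Then, whenever $|t_0|+\eps<1$,
\begin{equation*}
\Ar[\Omega_{t_0}]\geq\frac1{2\pi}\int_0^{2\pi}\Ar[\Omega_{t_0+\eps e^{\ii\theta}}]\,\dd\theta .
\end{equation*}
\end{theorem}

By S\l odkowski's extension theorem, this contains Theorem \ref{th:motion}. We use the following solution of the nonlinear Riemann--Hilbert problem.

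\begin{theorem}[Forstneri\v c \cite{Forstneric}]\label{th:Forstneric}
Let $\gamma\colon\s^1\times\s^1\to\C\setminus\{0\}$ be smooth, and assume that each $\gamma(t,\cdot)$ is an embedding whose image surrounds $0$. Then there is a $C^3$ map $F\colon\overline\D\times\s^1\to\C\setminus\{0\}$, holomorphic in the first variable on $\D$, such that $F(t,\cdot)$ is an embedding for every $t\in\overline\D$ and has image $\gamma(t,\s^1)$ when $|t|=1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:domains}]
After changing the parameter and the base point of the motion, we may assume that $t_0=0$, $\eps=1$, and that the motion is defined near $\overline\D$. Composing with M\"obius maps that are holomorphic in $t$, we may also assume that $h_t(0)=0\in\Omega_t$ and $h_t(\infty)=\infty\notin\Omega_t$. Let $f_t\colon\D\to\Omega_t$ be the Riemann map with $f_t(0)=0$ and $f_t'(0)>0$. By Carath\'eodory's kernel theorem, $f_t$ is continuous in $t$ for locally uniform convergence. By \eqref{eq:usc}, the function $t\mapsto\Ar[\Omega_t]$ is upper semicontinuous, so its integral is defined.

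Fix $r<1$. We mollify $(t,\zeta)\mapsto f_t(r\zeta)$ in the variable $t\in\s^1$ to obtain a smooth map $\gamma$. If the mollification is fine enough, each $\gamma(t,\cdot)$ is an embedding, and the bounded domain $D_t$ that it encloses satisfies
\begin{equation}\label{eq:sandwich}
f_t(r^2\overline\D)\subset D_t,\qquad\overline{D_t}\subset\Omega_t,\qquad\Ar(\partial D_t)\geq\Ar[\Omega_t]-(1-r)\qquad\text{for }|t|=1 .
\end{equation}
The last inequality uses Proposition \ref{prop:continuity} and the definition of $\Ar[\Omega_t]$ as an infimum.

Let $F$ be given by Theorem \ref{th:Forstneric}. For $|t|\leq1$, let $D_t$ be the bounded domain enclosed by $F(t,\s^1)$. The function $\Ar(\partial D_t)$ is continuous on $\overline\D$ by Proposition \ref{prop:continuity} and superharmonic on $\D$ by Theorem \ref{th:multi}. Hence
\begin{equation}\label{eq:filled}
\Ar[D_0]\geq\fint_1\Ar[\Omega_t]-(1-r).
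\end{equation}

\begin{claim}\label{cl:kernel}
We have $D_0\subset\Omega_0$. For each $\lambda<1$, we have $f_0(\lambda\overline\D)\subset D_0$ when $r$ is close enough to $1$.
\end{claim}

\begin{proof}
For $w\in\C$ and $\zeta\in\s^1$, consider the holomorphic function $\Phi(t)\coloneqq F(t,\zeta)-h_t(w)$.

First let $w\notin\Omega_0$. For $|t|=1$, we move $F(t,\zeta)$ to $0$ inside $\Omega_t$, along the $f_t$-image of a radius. This homotopy is continuous in $t$ and avoids $h_t(w)$. So $\Phi$ has the same winding number along $\s^1$ as $t\mapsto h_t(w)$. That number is $0$, since $h_t(w)\neq0$ on $\overline\D$.

Next let $w\in f_0(\lambda\overline\D)$. If $r$ is close to $1$, then \eqref{eq:sandwich} and compactness give $h_t(f_0(\lambda\overline\D))\subset D_t$ for all $|t|=1$. Moving $w$ to $0$ inside $f_0(\lambda\overline\D)$ shows that $\Phi$ has the same winding number as $F(\cdot,\zeta)$. That number is also $0$.

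In both cases, $\Phi$ has no zero on $\overline\D$, for any $\zeta$. Thus $h_t(w)$ never lies on $\partial D_t$, and it remains on the side where it lies for $|t|=1$. Evaluating at $t=0$ proves the claim.
\end{proof}

By Claim \ref{cl:kernel} and the kernel theorem, the normalized Riemann map of $D_0$ converges locally uniformly to $f_0$ as $r\to1$. We let $r\to1$ in \eqref{eq:filled} and apply \eqref{eq:usc}.
\end{proof}

\end{document}
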